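# Condensation Is Coding When There Are No Sharps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a converse to Gödel's condensation lemma. If Woodin's abstract axiom of Condensation holds and $0^\sharp$ does not exist, then $V=L[A]$ for some $A\subseteq\omega_2$, and $\omega_2$ is optimal. In particular, $V=L$ if and only if Condensation holds and every subset of $\omega_1$ is constructible. With no hypothesis on sharps, Condensation implies that no proper inner model of ZFC has both the true cofinalities and all subsets of $\omega_1$. We give two applications to models without $0^\sharp$: Condensation implies $\square_\lambda$ for all $\lambda\ge\omega_2$, and Strong Condensation implies a covering lemma.

## §0. INTRODUCTION

**Theorem.** *Assume ZFC + Condensation.*

1. *If $0^\sharp$ does not exist, then $V=L[A]$ for some $A\subseteq\omega_2$. More generally, if $\kappa$ is an uncountable cardinal and some subset of $\kappa$ has no sharp, then $V=L[A]$ for some $A\subseteq\kappa^+$.*
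2. *Whether or not there are sharps, $V$ is the only inner model of ZFC which contains every subset of $\omega_1$ and computes cofinalities correctly.*

A set $B\subseteq\delta$ *has condensation* if there is an algebra on $\delta$ such that, in every generic extension, collapsing $B$ along a subalgebra produces a set of the ground model. *Condensation* says that every set of ordinals has this property. The notion is Woodin's, and it mentions neither definability nor a hierarchy. By the Theorem, it nevertheless characterizes constructibility: $V=L$ is equivalent to Condensation together with $\mathcal P(\omega_1)\subseteq L$.

Shelah and Stanley [11] showed that, under GCH and without $0^\sharp$, Jensen's coding [2] of any given set into a real can be done by set forcing. They record S. Friedman's observation that condensation for all subsets of a given cardinal can be forced in this way. One wants to know whether coding is essential here, and how much of the theory of $L$ follows from condensation alone.

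Woodin proved that Condensation implies GCH and excludes measurable cardinals and precipitous ideals, and Law derived the diamond principles from it; see [7]. Law also showed that a generic sequence of $\omega_2$ Cohen subsets of $\omega_1$ lacks condensation in its extension. This is the closest predecessor of our main Lemma that we know. In the other direction, Wu [13] obtained strong condensation for $H_{\omega_2}$ by set forcing, and showed that Woodin's axiom of Strong Condensation is consistent with the failure of $\square_{\omega_1}$. Friedman and Holy [5] forced weaker condensation principles at all cardinals without coding.

These forcing results suggest that condensation can be separated from constructibility. The Theorem shows that, without $0^\sharp$, this is possible only up to $\omega_2$. Everything above is coded, and so has the usual fine structure. We also obtain, for such models, a positive answer to a question going back to Woodin [12]: if covering fails for an inner model $N$ of Strong Condensation, must $N\subseteq L[x]$ for some real $x$? A related covering theorem for iterable extender models is due to Schimmerling and Woodin [10]. We do not settle square or covering for models closed under sharps. Part (2) of the Theorem and the main Lemma do apply to them.

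The idea of the proof is as follows. Suppose $B$ has condensation but lies outside an inner model $W$ which is close to $V$. Take a countable elementary submodel and hold its $W$-part fixed. The perfect set theorem gives perfectly many other ways to complete this part to a model, each with its own version of $B$. After adding a Cohen real, one of these versions, $B'$, is new. We stretch the model containing $B'$ until its $\omega_1$ is the true one. The key point is that the ordinals of the stretched model are controlled by the fixed $W$-part, so it is well founded. Its reals all lie in $V$, but condensation puts $B'$ into it. This is a contradiction.

The stretching is the upward extension of embeddings familiar from the Covering Lemma [3]. Closeness of $W$ to $V$ is measured by countable unions, as in Magidor [8]. The absoluteness of condensation, which we use in a form suited to small models, is due to Woodin [7, §1].

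**SUMMARY AND ORGANIZATION.**

In §1 we define the trees which express condensation, the models to be stretched, and their ultrapowers. In §2, (2.1) recalls the perfect set theorem and (2.2) analyzes the ultrapowers. The main Lemma is (2.3), and the Theorem is deduced in (2.4). In (2.5) we prove a converse to part (1) and the optimality of $\omega_2$. The covering result is (2.6), and further consequences are collected in (2.7).

**NOTATION AND TERMINOLOGY.**

We write $OR$ for the class of ordinals and $o.t.$ for order type. $ZFC^-$ is ZFC without Power Set, formulated with Collection and the well-ordering principle. Inner models satisfy ZF, and generic extensions are by set forcing. Tuples of ordinals are coded by Gödel's pairing function. For a tree $T$ on $2\times D$, $p[T]\subseteq{}^\omega2$ is the set of first coordinates of its infinite branches.

We use the following known facts. In (F2) and (F3), $S\subseteq\kappa$ for an infinite ordinal $\kappa$.

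**(F1)** (Woodin; [7, §1].) Condensation implies GCH.

**(F2)** (Jensen's Covering Lemma [3], relativized.) If $S^\sharp$ does not exist, every set $y$ of ordinals is included in some $z\in L[S]$ with $|z|\le|y|+|\kappa|+\aleph_1$.

**(F3)** (Silver.) If $S^\sharp$ exists, there is a club class $I$ of indiscernibles for $(L[S],\in,S)$ such that every cardinal $\theta>\kappa$ belongs to $I$, is inaccessible in $L[S]$, and satisfies $o.t.(I\cap\theta)=\theta$ and $L_\theta[S]\prec L[S]$.

## §1. THE TREES AND THE MODELS

**(1.1) Definition.** An *algebra* on an ordinal $\delta$ is a function $h:{}^{<\omega}\delta\to\delta$. Countably many finitary operations can be combined into one such function. For $B,X\subseteq\delta$, put
$$B_X=\{o.t.(X\cap\xi):\xi\in B\cap X\}.$$
The algebra $h$ *witnesses that $B$ has condensation* if, in every generic extension, $B_X\in V$ for every $h$-closed $X\subseteq\delta$.

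**(1.2) Definition.** Let $T$ be a tree on $2\times D$. A nonempty $U\subseteq T$ is *splitting* if every node of $U$ has two extensions in $U$ whose first coordinates are incompatible.

**(1.3) Definition.** Fix a recursive enumeration $(u_l:l<\omega)$ of ${}^{<\omega}\omega$. Let $B\subseteq\delta$, let $h$ be an algebra on $\delta$, and let $e$ be a bijection from $\omega$ onto an ordinal $\gamma$. Consider these requirements on $x:\omega\to2$, $\sigma:\omega\to\delta$ and $k:\omega\to\omega$:

1. $\sigma(m)<\sigma(n)$ iff $e(m)<e(n)$;
2. $x(n)=1$ iff $\sigma(n)\in B$;
3. $h(\sigma\circ u_l)=\sigma(k(l))$.

Let $T(B,h,e)$ be the tree on $2\times(\delta\times\omega)$ of finite sequences satisfying every instance of these requirements whose terms are defined. The definition is absolute for transitive models of $ZFC^-$. Taking $X=ran\ \sigma$, we see that
$$x\in p[T(B,h,e)]\iff \{e(n):x(n)=1\}=B_X\text{ for some $h$-closed $X$ of order type }\gamma .$$

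Call $(B,h)$ *thin* if there is no $e$ for which $T(B,h,e)$ has a splitting subset.

**(1.4) Definition.** Let $\beta<\theta$ be ordinals and let $\mathcal F$ be a set of functions from $\beta$ to $\theta$. An *$(\mathcal F,\beta,\theta)$-model* is a transitive set $H\models ZFC^-$ such that:

1. $H\cap OR=\theta$ and $\beta=\omega_1^H$;
2. every $f:\beta\to\beta$ in $H$ belongs to $\mathcal F$;
3. for every $f:\beta\to\theta$ in $H$, there is a sequence $(f_k:k<\omega)\in H$ of members of $\mathcal F$ with $f\subseteq\bigcup_k f_k$.

**(1.5) Definition.** In $V$, let $\pi:M\to V_\chi$ be elementary, where $M$ is countable and transitive and $V_\chi$ satisfies a large fragment of ZFC. Let $\pi(\beta)=\omega_1$ and $\mathcal F,\theta\in M$. Let $H$ be an $(\mathcal F,\beta,\theta)$-model, possibly lying in a generic extension of $V$. We do not assume $H\subseteq M$. By (2) of (1.4), however, every subset of $\beta^n$ in $H$ belongs to $M$, so $\pi$ can be applied to it.

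For $f_1,\dots,f_n\in H$ with domain $\beta$, put
$$\|\varphi(f_1,\dots,f_n)\|=\{(\xi_1,\dots,\xi_n)\in\beta^n: H\models\varphi(f_1(\xi_1),\dots,f_n(\xi_n))\}.$$
The structure $Ult(H,\pi)$ consists of equivalence classes $[\alpha,f]$, where $\alpha<\omega_1^V$ and $f\in H$ is a function with domain $\beta$. Equality is given by
$$[\alpha,f]=[\alpha',f']\iff(\alpha,\alpha')\in\pi(\|f=f'\|),$$
and membership is defined in the same way. This is an ordinary extender ultrapower, and Łoś's theorem holds:
$$Ult(H,\pi)\models\varphi([\alpha_1,f_1],\dots,[\alpha_n,f_n])\iff(\alpha_1,\dots,\alpha_n)\in\pi(\|\varphi(f_1,\dots,f_n)\|).$$
For the existential step, let $\Gamma:\beta^n\to\beta$ be the coding of tuples. By Collection and Choice, $H$ has a function $f$ such that $f(\Gamma(\vec\xi))$ is a witness at $\vec\xi$ whenever one exists. Then $[\pi(\Gamma)(\vec\alpha),f]$ is a witness in the ultrapower.

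Thus the constant functions give an elementary embedding $j:H\to Ult(H,\pi)$.

## §2. THE RESULTS

We use the perfect set theorem of Mansfield and Solovay [9] twice in the main Lemma, and include its proof in the form we need.

**(2.1) Proposition.** *Let $T$ be a tree on $2\times D$.*

*(a) Suppose $T\in Q$, where $Q$ is a transitive model of a sufficiently large finite fragment of ZF without Power Set. If $Q$ contains no splitting subset of $T$, then $p[T]\subseteq Q$.*

*(b) If $T$ has a splitting subset and $c$ is a Cohen real over $V$, then in $V[c]$ the set $p[T]$ has an element outside $V$.*

*Proof.* (a) In $Q$, let $T_0=T$. Obtain $T_{\alpha+1}$ by deleting from $T_\alpha$ the nodes which do not have two extensions in $T_\alpha$ with incompatible first coordinates. Take intersections at limits. By Separation and Replacement the sequence stabilizes. Its final value is not splitting, so it is empty.

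Given a branch $(x,y)$ of $T$, not necessarily in $Q$, let $\alpha$ be least such that some node $t$ of the branch is missing from $T_{\alpha+1}$. The whole branch lies in $T_\alpha$. Hence $x$ is the union of the first coordinates of the extensions of $t$ in $T_\alpha$, and $x\in Q$.

(b) In $V$, choose nodes $t_s$ of the splitting set, for $s\in{}^{<\omega}2$, so that $t_{s^\frown0}$ and $t_{s^\frown1}$ extend $t_s$ and have incompatible first coordinates. The first coordinate of $\bigcup_n t_{c|n}$, together with this system of nodes, determines $c$. So it is not in $V$. ∎

By (b), if $h$ witnesses that $B$ has condensation, then $(B,h)$ is thin.

**(2.2) Proposition.** *In the situation of (1.5), $Ult(H,\pi)$ is well founded. Identify it with its transitive collapse $H^*$. Then $\omega_1^{H^*}=\omega_1^V$, and every real of $H^*$ belongs to $V$.*

*Proof.* An ordinal of the ultrapower has the form $[\alpha,f]$ with $f:\beta\to\theta$. Choose $(f_k:k<\omega)\in H$ as in (3) of (1.4), and let $s(\xi)$ be the least $k$ with $f(\xi)=f_k(\xi)$. Then $s\in H$, so $s\in\mathcal F\subseteq M$. Put $k=\pi(s)(\alpha)$, a natural number. Since
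$$\{(\xi,\xi):s(\xi)=k\}\subseteq\|f=f_k\|,$$
applying $\pi$ gives $[\alpha,f]=[\alpha,f_k]$. So every ordinal of the ultrapower is represented by a member of $\mathcal F\cap H$.

For $f,f'\in\mathcal F\cap H$, the elementarity of $\pi$ gives
$$[\alpha,f]<[\alpha',f']\iff\pi(f)(\alpha)<\pi(f')(\alpha'),$$
and similarly for equality. Thus $[\alpha,f]\mapsto\pi(f)(\alpha)$ embeds the ordinals of the ultrapower into $OR$. As the ultrapower satisfies that every set has a rank, it is well founded.

The ordinals below $j(\beta)$ are represented by functions from $\beta$ to $\beta$. The embedding just defined maps them into $\omega_1^V$, and it sends $[\alpha,id]$ to $\alpha$. So $j(\beta)=\omega_1^V$.

Finally, suppose $[\alpha,f]\subseteq\omega$. Let $Z=\{(n,\xi)\in\omega\times\beta:n\in f(\xi)\}$. Then $Z\in M$ and
$$[\alpha,f]=\{n:(n,\alpha)\in\pi(Z)\}\in V.\qquad ∎$$

**(2.3)** We come to the main Lemma. It concerns a single set, and assumes neither Condensation nor GCH.

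**Lemma.** *Let $\mu$ be an uncountable cardinal and let $W$ be an inner model with $\mathcal P(\omega_1)\subseteq W$. Suppose that every function from $\omega_1$ to $\mu^+$ is included in the union of countably many such functions belonging to $W$. Then every $B\subseteq\mu$ which has condensation belongs to $W$.*

*Proof.* Suppose that $h$ witnesses condensation for $B$ and that $B\notin W$. Let $\mathcal F=W\cap{}^{\omega_1}\mu^+$, so $\mathcal F\in W$. By hypothesis, $H_{\mu^+}$ is an $(\mathcal F,\omega_1,\mu^+)$-model. It satisfies "$(B,h)$ is thin".

By reflection, choose a large $\chi$ such that $V_\chi$ and $W\cap V_\chi$ satisfy large fragments of ZFC and ZF respectively. Take an elementary
$$\pi:(M,\in,\bar W)\to(V_\chi,\in,W\cap V_\chi),$$
with $M$ countable and transitive, such that
$$\pi(\beta,\bar\mu,\bar\theta,\bar{\mathcal F},\bar B,\bar h,\bar H)=(\omega_1,\mu,\mu^+,\mathcal F,B,h,H_{\mu^+}).$$
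Then $\bar{\mathcal F}\in\bar W$ and $\bar B\notin\bar W$.

Call $B'\subseteq\bar\mu$ a *candidate* if there are a countable $(\bar{\mathcal F},\beta,\bar\theta)$-model $H$ and an algebra $h'$ on $\bar\mu$ such that $B',h'\in H$ and $H\models$ "$(B',h')$ is thin". The model $\bar H$ shows that $\bar B$ is a candidate.

**Proposition.** *If $c$ is a Cohen real over $V$, then in $V[c]$ there is a candidate which is not in $V$.*

*Proof.* In $V$, choose $g$ generic over $M$ for $Col(\omega,\bar\theta\cup\bar{\mathcal F})$. This forcing belongs to $\bar W$.

We have $\bar B\notin\bar W[g]$. Otherwise $\bar B=\tau^g$ for a name $\tau\in\bar W$, and some condition $q$ forces over $M$ that $\tau$ equals the canonical name of $\bar B$. Forcing for atomic formulas is absolute, so this would give $\bar B=\{\xi<\bar\mu:q\Vdash\check\xi\in\tau\}\in\bar W$.

In $\bar W[g]$, choose a bijection $d:\omega\to\bar\mu$. Choose there also a real $z$ which codes a copy of $(\bar\theta,<)$ on $\omega$ and, relative to that copy, codes $\beta$, $\bar\mu$, $d$ and an enumeration of $\bar{\mathcal F}$.

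The statement "$\{d(n):x(n)=1\}$ is a candidate" is $\Sigma^1_1$ in $x$ and $z$. Indeed, it asserts the existence of a model of $ZFC^-$ on $\omega$, its satisfaction relation, and an isomorphism of its ordinals onto the copy of $\bar\theta$, subject to arithmetical conditions. The isomorphism guarantees that the model is well founded. So there is a tree $T$ on $2\times\omega$, recursive in $z$, such that in both $V$ and $V[c]$ this statement is equivalent to $x\in p[T]$.

Now $T\in\bar W[g]$, while the code of $\bar B$ belongs to $p[T]\setminus\bar W[g]$. By (2.1)(a), $T$ has a splitting subset. Since $d\in V$, (2.1)(b) gives the required candidate. ∎

Work in $V[c]$. Let $B'\notin V$ be a candidate, as witnessed by $H$ and $h'$. Let $j:H\to H^*$ be the ultrapower embedding of (2.2). By elementarity,
$$H^*\models\text{“}(j(B'),j(h'))\text{ is thin”}.$$
Put $X=j[\bar\mu]$. This set is closed under $j(h')$, has order type $\bar\mu$, and satisfies $j(B')_X=B'$.

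Since $\bar\mu<\omega_1^V=\omega_1^{H^*}$, there is a bijection $e:\omega\to\bar\mu$ in $H^*$. Let $x$ be the characteristic function of $e^{-1}[B']$. The set $X$ shows that
$$x\in p[T(j(B'),j(h'),e)].$$
This tree belongs to $H^*$ and has no splitting subset there. By (2.1)(a), applied in $V[c]$, we get $x\in H^*$.

By (2.2), both $x$ and the relation $\{(m,n):e(m)<e(n)\}$ belong to $V$. They determine $B'$, so $B'\in V$. This contradiction proves the Lemma. ∎

**(2.4)** We now prove the Theorem. Assume Condensation, so that GCH holds by (F1).

*Proof of (1).* Suppose $S\subseteq\kappa$ has no sharp. Choose $A\subseteq\kappa^+$ coding an enumeration of $\mathcal P(\kappa)$, and let $W=L[A]$.

Let $f:\omega_1\to OR$. By (F2), $ran\ f\subseteq z$ for some $z\in L[S]\subseteq W$ of cardinality at most $\kappa$. Since $W$ contains every well-ordering of a subset of $\kappa$, it contains an injection $i:z\to\kappa$. The function $i\circ f$ is coded by a subset of $\kappa$, so $f\in W$.

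Thus (2.3) applies to every uncountable cardinal $\mu$. Every set of ordinals lies in $W$, and $V=W$. If $0^\sharp$ does not exist, take $\kappa=\omega_1$ and $S=\emptyset$. ∎

*Proof of (2).* Let $W\models ZFC$ contain all subsets of $\omega_1$ and compute cofinalities correctly. Then $W$ also has the true cardinals. We show by induction on uncountable cardinals $\mu$ that $\mathcal P(\mu)\subseteq W$. Let $\mu>\omega_1$. By the induction hypothesis and the agreement of cardinals, every bounded subset of $\mu$ is in $W$.

*Case 1: $cf\ \mu\neq\omega_1$.* Let $f:\omega_1\to\mu$. If $cf\ \mu>\omega_1$, then $f$ is bounded and belongs to $W$. If $\mu=\sup_{k<\omega}\mu_k$ with each $\mu_k<\mu$, then $f$ is covered by the functions $\xi\mapsto\min(f(\xi),\mu_k)$, all of which belong to $W$.

A function from $\omega_1$ to $\mu^+$ has range included in some $\eta<\mu^+$, and $W$ has an injection of $\eta$ into $\mu$. So the hypothesis of (2.3) holds, and $\mathcal P(\mu)\subseteq W$.

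*Case 2: $cf\ \mu=\omega_1$.* We use the counting argument from the proof of Silver's theorem in [1]. In $W$, fix a continuous increasing sequence $(\mu_i:i<\omega_1)$ of uncountable cardinals cofinal in $\mu$, and injections $n_i:\mathcal P(\mu_i)\to\mu_i^+$. These exist by GCH and the agreement of cardinals. For $y\subseteq\mu$, put $g_y(i)=n_i(y\cap\mu_i)$.

Let $g\in\prod_i\mu_i^+$, and fix injections $e_i:g(i)+1\to\mu_i$. Say that $y$ is *below $g$* if $g_y(i)\le g(i)$ for stationarily many $i$. In that case Fodor's lemma gives a stationary set on which $i\mapsto e_i(g_y(i))$ is bounded below $\mu$. The restriction to this set is coded by a bounded subset of $\mu$, and $y$ can be recovered from it using the sequences $(e_i)$ and $(n_i)$. Consequently:

- at most $\mu$ sets are below any given $g$;
- if $g\in W$, then every set below $g$ is in $W$, since $(e_i)$ can be chosen in $W$.

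Now let $y\subseteq\mu$. As $W$ has at least $\mu^+$ subsets of $\mu$, one of them, $y'$, is not below $g_y$. Then $y$ is below $g_{y'}\in W$, so $y\in W$. ∎

**(2.5)** We next show that part (1) is exact. The following criterion will be convenient.

(†) *Suppose that, for arbitrarily large regular $\theta$, some expansion of $(H_\theta,\in)$ in a countable language has this property: in every generic extension, each elementary substructure has its transitive collapse in $V$. Then Condensation holds.*

To see this, let $B\subseteq\delta<\theta$. Add constants for $B$ and $\delta$, and Skolem functions closed under composition. Let $h$ combine the restrictions of these functions to $\delta$, replacing values outside $\delta$ by $0$. If $X$ is $h$-closed, its Skolem hull $Y$ satisfies $Y\cap\delta=X$. The collapse of $Y$ sends $B$ to $B_X$, so $B_X\in V$.

**Proposition.** *(a) If $V=L[A]$ and $A\subseteq\lambda$ has condensation, then Condensation holds.*

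*(b) There is a generic extension of $L$ which satisfies Condensation and is not of the form $L[S]$ with $S\subseteq\omega_1$.*

*Proof.* (a) Let $h$ witness condensation for $A$. For large regular $\theta$ we have $H_\theta=L_\theta[A]$. An elementary substructure $Y$ containing $A,h,\lambda$ collapses to $L_{\bar\theta}[A_{Y\cap\lambda}]$ for some $\bar\theta$, and $Y\cap\lambda$ is $h$-closed. So (†) applies.

(b) The forcing is in the spirit of those used at $\omega_2$ in [5] and [13]. Work in $L$. For $\xi\in[\omega_1,\omega_2)$, let $e_\xi$ be the $L$-least bijection from $\omega_1$ onto $\xi$, and put $t_\xi(\beta)=o.t.\ e_\xi[\beta]$. A condition is a pair $(s,(c_\xi:\xi\in a))$ such that:

1. $s$ is a countable partial function from $\omega_1\times\omega_1$ to the countable subsets of $\omega_1$;
2. $a\subseteq[\omega_1,\omega_2)$ is countable, and each $c_\xi$ is a closed bounded subset of $\omega_1$;
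3. if $\beta$ is a limit point of $c_\xi$, then $s(\beta,t_\xi(\beta))=c_\xi\cap\beta$.

A condition is extended by enlarging $s$ and $a$ and end-extending the $c_\xi$. Two conditions are compatible if they have the same $s$ and agree on their common coordinates. So CH and the $\Delta$-system lemma give the $\omega_2$-chain condition.

No $\omega$-sequences of ordinals are added. Take a countable elementary submodel $N$ of a large $H_\chi$, containing the forcing and a given condition, and put $\beta=N\cap\omega_1$. Form the union of a sequence of successive extensions in $N$ meeting all dense sets of $N$. In this union, $dom\ s\subseteq\beta\times\beta$, the coordinates are those in $N$, and each $c_\xi$ is cofinal in $\beta$. The ordinals $t_\xi(\beta)=o.t.(N\cap\xi)$ are distinct. We may therefore add $\beta$ to each $c_\xi$ and extend $s$ as (3) requires. The result is a condition extending the whole sequence.

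Let $G$ be generic. Write $s$ for the generic function and $\vec C=(C_\xi)$ for the generic sequence of clubs, so that $L[G]=L[s,\vec C]$. Let $\theta$ be large and regular. In any further extension, suppose $Y\prec L_\theta[s,\vec C]$ contains $s$ and $\vec C$. Below, $\omega_1$ and $\omega_2$ are those of $L[G]$.

If $\omega_1\subseteq Y$, the collapse fixes $s$ and sends $\vec C$ to an initial segment of itself. Otherwise $\beta=Y\cap\omega_1<\omega_1$ is a limit point of $C_\xi$ for each $\xi\in Y\cap[\omega_1,\omega_2)$, and $\xi$ collapses to $t_\xi(\beta)$. Then $s$ collapses to $s|(\beta\times\beta)$ and, by (3), $\vec C$ collapses to
$$(s(\beta,\eta):\beta\le\eta<o.t.(Y\cap\omega_2)).$$
In either case the collapse of $Y$ lies in $L[G]$. By (†), $L[G]$ satisfies Condensation.

For $\gamma\in[\omega_1,\omega_2)$, the conditions with $a\subseteq\gamma$ form a complete suborder $P_\gamma$, with restriction as the reduction map. By the chain condition, each $S\subseteq\omega_1$ lies in some $L[G\cap P_\gamma]$. But $C_\gamma$ does not lie there. Indeed, every condition has two extensions with the same restriction to $P_\gamma$ which decide the membership of some ordinal in $C_\gamma$ in opposite ways. Hence $L[S]\ne L[G]$. ∎

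So when $0^\sharp$ does not exist, Condensation holds if and only if $V=L[A]$ for some $A\subseteq\omega_2$ which has condensation.

**(2.6)** We turn to covering. Woodin's *Strong Condensation* [12] provides, for each uncountable cardinal $\theta$, a bijection $F:\theta\to H_\theta$ with the following property: the transitive collapse of any $X\prec(H_\theta,\in,F)$ carries $F\cap X$ to an initial segment of $F$.

As Woodin observed, this also holds for substructures $X$ in outer models. The existence of a counterexample is $\Sigma^1_1$ in a code for $(H_\theta,\in,F)$. So a counterexample in an outer model would give one in the extension by $Col(\omega,\theta)$. Take an elementary $\rho:M\to H_\chi$, with $M$ countable and transitive, $\chi$ large, and $\rho(\bar F)=F$. Then $\bar F$ is an initial segment of $F$. A generic extension of $M$, built in the ground model, contains a counterexample $X$ for $\bar F$. But then $\rho[X]$ is a counterexample for $F$ in the ground model, which is impossible.

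In particular, by (†), Strong Condensation implies Condensation.

**Corollary.** *Let $N$ be an inner model of ZFC + Strong Condensation. Suppose that, in $N$, $\kappa$ is an uncountable cardinal and $S\subseteq\kappa$ has no sharp. Then either*

1. *every set $y$ of ordinals is included in some $z\in N$ with $|z|\le|y|+|\kappa|+\aleph_1$, or*
2. *$N\subseteq L[x]$ for some real $x$.*

When $\kappa=\omega_1^N$, alternative (1) is Jensen's full covering property. This applies whenever $0^\sharp\notin N$.

*Proof.* By the Theorem, applied in $N$, we have $N=L[A]$ for some $A\subseteq(\kappa^+)^N$. Suppose (1) fails. By (F2), $S^\sharp$ exists in $V$. So $\lambda=(|\kappa|+\aleph_1)^{+\omega}$, computed in $V$, is regular in $L[S]$.

It follows that $A^\sharp$ exists. Otherwise (F2) would cover a countable cofinal subset of $\lambda$ by a member of $N$ of size less than $\lambda$. Applying (F2) inside $N$ would cover this in turn by a member of $L[S]$ of size less than $\lambda$, a contradiction.

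Let $I$ be the class of indiscernibles for $(L[A],\in,A)$ given by (F3). Let the real $x$ be the set of formulas satisfied by increasing tuples from $I$, with a constant for $A$ and no other parameters. Let $\theta$ be a large successor cardinal, and let $Y$ be the Skolem hull of $I\cap\theta^+$ in $(L_{\theta^+}[A],\in,A)$.

Since $\theta\in Y$, the hull contains a witness $F$ to Strong Condensation for $H_\theta^N$. Thus $Y\cap H_\theta^N\prec(H_\theta^N,\in,F)$. As $o.t.(Y\cap\theta)=\theta$, the collapse of this substructure carries $F\cap Y$ to all of $F$. So $H_\theta^N$ is included in the transitive collapse of $Y$.

On the other hand, $Y$ is isomorphic to the Ehrenfeucht–Mostowski model generated by $\theta^+$ indiscernibles of type $x$. That model and its transitive collapse belong to $L[x]$. Hence $H_\theta^N\subseteq L[x]$ for arbitrarily large $\theta$, and $N\subseteq L[x]$. ∎

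**(2.7) Remarks and Applications.**

1. *$V=L$ if and only if Condensation holds and $\mathcal P(\omega_1)\subseteq L$.* One direction is Gödel's lemma with (†). For the other, $0^\sharp$ does not exist, so the proof of (1) in (2.4) shows that $L$ contains every $\omega_1$-sequence of ordinals, and (2.3) applies. Constructibility of the reals would not suffice. Every subset of $\omega_1$ has condensation, since a suitable algebra has only initial segments as subalgebras. So by (2.5)(a), adding a Cohen subset of $\omega_1$ to $L$ preserves Condensation.

2. Jensen's proof of $\square_\lambda$ [6] applies to $L[A]$ whenever $A\subseteq\lambda$. Therefore *Condensation and the nonexistence of $0^\sharp$ imply $\square_\lambda$ for every $\lambda\ge\omega_2$*. If Condensation holds and square fails at some $\lambda\geq\omega_2$, then every subset of $\omega_1$ has a sharp.

3. Suppose $0^\sharp$ does not exist, but do not assume Condensation. The proof of (1) in (2.4) also works for $W=L(\mathcal P(\omega_1))$, and shows that *every set with condensation lies in $L(\mathcal P(\omega_1))$*. Thus coding cannot be removed from the application in [11]. In any model without $0^\sharp$ in which all subsets of $\mu$ have condensation, they are all constructible from $\mathcal P(\omega_1)$.

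4. With no hypothesis on sharps, (2.3) shows that Condensation implies $V=L({}^{\omega_1}OR)$. Part (2) of the Theorem shows that Condensation fails in every proper extension which preserves cofinalities and adds no subsets of $\omega_1$.

5. Other covering theorems can be used in place of (F2). If there is no inner model with a measurable cardinal, the Dodd–Jensen theorem [4] gives Jensen's covering property for the core model $K$. The proof in (2.4) then shows that Condensation implies $V=K[A]$ for some $A\subseteq\omega_2$, where $K[A]$ is the least inner model containing $K$ and $A$.
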